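\documentclass[pra,onecolumn,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Failure of the hard sphere identity and metastability of the trapped super Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For two harmonically trapped bosons, the super Tonks-Girardeau (sTG) wave function coincides outside its node with the ground state of two hard spheres. Girardeau and Astrakharchik conjectured that this identity holds for any particle number $N$. We prove that it fails for every $N\ge3$, every finite coupling and every diameter. We then construct a quasistationary sTG wave function for all $N\ge3$. Its distance from the best hard sphere ground state is of exact order $a^3$, where $a$ is the 1D scattering length, and the energy difference and the curved nodal surface are found explicitly at that order. Finally we prove metastability. After a sudden quench, the Tonks-Girardeau state survives for times $o(a^{-14})$ at all but a vanishing fraction of couplings. Its energy distribution, averaged over the coupling, tends to a Lorentzian of width $(729\sqrt3/256)\,C_3\,a^{14}$ in oscillator units, where $C_3$ is a three-body contact of the ideal Fermi gas.
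\end{abstract}
\maketitle

Cold bosons in a tight wave guide are described by the Lieb-Liniger (LL) interaction $g_B\delta(x_i-x_j)$ \cite{LL}. For $g_B\to+\infty$ they form the Tonks-Girardeau (TG) gas, which maps onto free fermions \cite{Gir60}. A sudden switch to large negative $g_B$ does not collapse the gas. It produces the highly excited super Tonks-Girardeau (sTG) state \cite{sTG,Haller}, which resembles a gas of hard spheres with diameter close to the 1D scattering length $a$. Girardeau and Astrakharchik \cite{GA} proved that for $N=2$ in a harmonic trap the resemblance is an identity: outside its node, the sTG wave function is the hard sphere ground state. Citing numerical work for $N=3$ \cite{Tempfli}, they conjectured the same for all $N$. They attributed the long life of the gas to its small overlap with cluster states.

Without a trap the quench can be treated by Bethe ansatz \cite{Chen10}, and hard spheres are exactly equivalent to a momentum-dependent zero-range interaction \cite{Valiente}. In a trap the energy is known to first order in $1/g_B$ \cite{Paraan}, and a related impurity problem has been expanded to third order \cite{Gharashi}. Three-body calculations relate the loss of the sTG state to avoided crossings with excited cluster states \cite{ChenCui}. Three-body rates caused by the transverse confinement have been computed \cite{Mazets,Petrov}, and a recent experiment with sTG lifetimes of several seconds names the longitudinal trap as another possible cause of loss \cite{Zeng}. We know of no resolution of the conjecture, and of no determination of the line width caused by the trap. Both are given below. Throughout, $N\ge3$ is fixed and constants may depend on it.

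{\it Formulation:} Set $\hbar=m=\omega=1$, so that $a=-2/g_B$, and put $\e=a/\sqrt2$ and $\gamma=1/\e$. A Bose wave function is determined by its values in the sector $\Omega=\{x_1<\dots<x_N\}$. For $i<j$ let $\alpha=(e_j-e_i)/\sqrt2$ and $\p_\alpha=\alpha\cdot\nabla$. The vector $R=\sum_\alpha\alpha$ satisfies $R\cdot\alpha=j-i$. The letter $\beta$ denotes a pair with $j=i+1$, and also the wall $x_i=x_{i+1}$, on which the outward derivative is $\p_\nu=-\p_\beta$. Write $\tau$ for restriction to the walls. The trapped LL Hamiltonian $H_\gamma$ is
\begin{equation}
H=-\tfrac12\Delta+\tfrac12x^2\quad\text{in }\Omega,\qquad \p_\nu\psi=\gamma\,\tau\psi .
\end{equation}
Its form domain is $\cQ=\{u:u,\nabla u,xu\in L^2(\Omega)\}$. The boundary term $-\frac\gamma2\|\tau u\|^2$ of the form is controlled by
\begin{equation}\label{trace}
\|\tau u\|^2=-\int_\Omega R\cdot\nabla|u|^2\le2|R|\,\|u\|\,\|\nabla u\| ,
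\end{equation}
so $H_\gamma$ is an analytic family for complex $\gamma$ \cite{Kato}. Let $H_D$ be the Dirichlet operator. Its ground state is the TG state $\psi_0\propto e^{-x^2/2}\prod_{i<j}(x_j-x_i)$, normalized in $\Omega$, with energy $E_0=N^2/2$ and gap $1$.

Two walls meet either at angle $\pi/2$, where two disjoint pairs collide, or at angle $\pi/3$, where three particles collide. For a triple $T=(i<l<j)$ put
\begin{equation}
y_1=\frac{x_j-x_i}{\sqrt2},\qquad y_2=\frac{2x_l-x_i-x_j}{\sqrt6},\qquad \zeta=y_1+iy_2=\rho e^{i\theta},
\end{equation}
and let $\xi$ be the other $N-2$ orthonormal coordinates. The ordering of the triple is the wedge $|\theta|<\pi/6$. Near its vertex $\psi_0=\kappa_T(\xi)\re\zeta^3+O(\rho^5)$, where $\kappa_T$ is a polynomial times a Gaussian. A prime on a sum restricts it to consecutive triples. Define
\begin{equation}\label{K}
K={\sum_T}'\int_{\bar\Omega\cap\{\rho=0\}}\kappa_T^2\,d\xi=\frac{\sqrt3}{2}C_3,\qquad
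C_3=\int dX\lim_{x_1,x_2,x_3\to X}\frac{n_3(x_1,x_2,x_3)}{\prod_{i<j\le3}(x_j-x_i)^2}>0 .
\end{equation}
Here $n_3$ is the three-point density of the ideal Fermi gas, normalized to $N(N-1)(N-2)$. The two expressions for $K$ agree because the product of the three distances is $\re\zeta^3/\sqrt2$ and the center coordinate of the triple is $\sqrt3X$. For $N=3$, $K=2/\pi$.

{\it Failure of the identity for $N>2$:} Hard spheres of diameter $d$ occupy the region $\Omega_d$ in which all gaps $x_{j+1}-x_j$ exceed $d$. \emph{For any finite $g_B$ and any $d\ge0$, no eigenfunction of the trapped LL Hamiltonian is proportional in $\Omega_d$ to the hard sphere ground state.}

For $d=0$ this is clear, since $\psi_0$ violates the contact condition. Let $d>0$ and suppose that $\psi$ is such an eigenfunction. It is real analytic in $\Omega$, so it does not vanish identically in $\Omega_d$, and we may take it positive there. Choose a point at which $x_2-x_1=x_3-x_2=d$ and all other gaps are larger. This point is interior to $\Omega$. Move the origin of $y$ to it, so that $\Omega_d$ is locally the wedge $|\theta|<\pi/6$. The Schr\"odinger equation becomes
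\[
\Delta_y\psi=(\mathcal L+ky_1+\rho^2)\psi,\qquad k=2\sqrt2\,d,
\]
where the operator $\mathcal L$ acts on $\xi$ only. Expand $\psi=\sum_n u_n$ in homogeneous polynomials of degree $n$ in $y$. Each $u_n$ vanishes at $\theta=\pm\pi/6$, and
\[
\Delta_yu_n=\mathcal Lu_{n-2}+ky_1u_{n-3}+\rho^2u_{n-4}.
\]
The first nonzero term is harmonic and nonnegative in the wedge. It is therefore $u_3=\kappa(\xi)\rho^3\cos3\theta$ with $\kappa\not\equiv0$.

Now keep only the parts even in $\theta$, which obey the same conditions. The even harmonic polynomial $\rho^n\cos n\theta$ vanishes on the sides only for $n=3,9,\dots$, so $u_4,\dots,u_8$ are uniquely determined. One finds that $u_4=0$, that $u_5$ and $u_7$ are proportional to $\cos3\theta$, and that
\begin{align}
u_6&=\frac{k\kappa\rho^6}{640}\,(10\cos2\theta+16\cos4\theta-3\cos6\theta),\nonumber\\
u_9&=\frac{k^2\kappa\rho^9}{1280}\Big(\frac18\cos\theta+\frac{13}{56}\cos5\theta-\frac3{32}\cos7\theta\Big)+\rho^9\big[B(\xi)\cos3\theta+B'(\xi)\cos9\theta\big].
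\end{align}
At $\theta=\pi/6$ the square bracket vanishes and the round bracket equals $-3\sqrt3/448$. Hence $\kappa\equiv0$, a contradiction. Only the sign and the zeros of $\psi$ were used, so it also follows that no eigenfunction has its nodes exactly at the separations $|x_i-x_j|=d$.

{\it The sTG wave function for arbitrary $N$:} For $N\ge3$ the gas-like level lies among excited cluster levels and can mix with them. We therefore define the sTG state by its strong coupling expansion, and prove in Eq.~(\ref{uniform}) that it is quasistationary.

Let $W^s$ consist of the functions whose products with all polynomials lie in the $L^2$ Sobolev space of order $s$. Let $\chi(\rho)$ be a smooth cutoff equal to $1$ near $0$, and put
\begin{equation}\label{S}
S_k=c_k{\sum_T}'\kappa_T\,\chi\,\re(\zeta^k\ln\zeta),\qquad (c_3,c_2,c_1,c_0)=\frac{9\sqrt3}{2\pi}\,(1,-6,12,-6).
\end{equation}
\emph{There are real functions $\psi_1,\dots,\psi_6$ orthogonal to $\psi_0$, and real numbers $E_1,\dots,E_6$, such that, with $h_n=\p_\nu\psi_{n-1}$,}
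\begin{gather}
(H-E_0)\psi_n=\sum_{k=1}^nE_k\psi_{n-k},\qquad \tau\psi_n=h_n\qquad(1\le n\le6),\label{chain}\\
\psi_n\in W^{33/4-n}\ \ (n\le3),\qquad \psi_n-S_{7-n}\in W^{33/4-n}\ \ (n=4,5,6),\qquad h_7-\tau S_0\in\tau W^{5/4}.\label{reg}
\end{gather}
The sTG wave function and energy are $\Psi=\sum_{n=0}^6\e^n\psi_n$ and $E=\sum_{n=0}^6\e^nE_n$. They satisfy
\begin{equation}\label{Psi}
\|(H-E)\Psi\|=O(\e^7),\qquad \p_\nu\Psi-\gamma\tau\Psi=\e^6h_7 .
\end{equation}
Logarithms and corner layers are familiar in the Dirichlet limit of planar Robin problems \cite{CD}. Here all many-particle collisions must be controlled together, and we first collect the tools for this.

We use the standard trace, extension and half-space regularity theorems \cite{Sob}, and two further facts about Sobolev spaces. First, a smooth rapidly decreasing function times $\rho^k$ or $\rho^k\ln\rho$, with smooth angular dependence, lies in $W^s$ for $s<k+r/2$ if $\rho$ is comparable to the distance from a face of codimension $r$. Second, let $s$ differ from an integer by $1/4$. Then a function which is $W^s$ on each cell of a hyperplane arrangement is globally $W^s$ if its derivatives of order less than $s-\frac12$ match across the facets. Indeed, the derivatives of the next order then have no surface terms, and indicators of half-spaces are multipliers on the Sobolev spaces of order $\pm1/4$.

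For $s=\frac14,\frac54,\dots$ let $\cA^s$ be the restrictions to $\Omega$ of antisymmetric functions in $W^s(\mathbb R^N)$. By the second fact, $u\in W^s(\Omega)$ is in $\cA^s$ if its even normal derivatives of order less than $s-\frac12$ vanish on the walls. Let $\cP^s\supset\cA^s$ be the space of pair sums
\[
u=\sum_{i<j}(-1)^{i+j+1}F(x_i,x_j;\text{the other coordinates in order}),
\]
where $F\in W^s(\{x_1<x_2\})$ is antisymmetric in the spectators $x_3,\dots,x_N$. At a wall $\beta$, the terms from pairs other than $\beta$ add up to an odd function. Thus the even normal derivatives of $u$ on the wall are those of $F$. We need four properties.

(a) If $Q$ is a differential operator of order $k$ in one variable with polynomial coefficients, then $\sum_\alpha Q(\alpha\cdot x,\p_\alpha)$ maps $\cA^{s+k}$ into $\cP^s$. This is immediate from the definition.

(b) The Dirichlet problem for $H-E_0$, with source in $\cP^s$ and boundary values in $\tau\cP^{s+2}$, has a solution in $\cP^{s+2}$ once a suitable multiple of $\psi_0$ is added to the source. To see this, subtract the boundary values and use the Fredholm alternative. Solving $HF'=F$ in the half-space with $F'=0$ on its boundary shows that $H_D^{-1}\cP^s\subset\cP^{s+2}$. Now iterate $u=H_D^{-1}(E_0u+\text{source})$, starting from $u\in W^{1/4}=\cP^{1/4}$.

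(c) The wall values of $u\in W^s(\Omega)$ form a single function of the position $X$ of the colliding pair and of the ordered spectators. If $s\le9/4$ and the extension of this function antisymmetric in the spectators is $W^{s-1/2}$, then $u\in\cP^s$. For this extension is the trace of some $F$, and subtracting the pair sum of $F$ leaves a function with zero trace, which is in $\cA^s$. For $s=5/4$ the hypothesis holds whenever $u$ vanishes on the $\pi/2$ edges.

(d) For $s=5/4$ or $9/4$, wall data in $W^{s-1/2}$ which agree on all edges belong to $\tau W^s$. To see this, use the gaps as coordinates and remove the data one wall at a time. The remaining datum on wall $j$ vanishes on its edges with the earlier walls. It therefore has an extension, and a lift into $W^s$, which are odd in the earlier gaps. Subtracting this lift leaves the earlier walls unchanged.

To construct $\psi_n$ for $n\le5$, write $\sum\e^n\psi_n=U\sum\e^n\phi_n$ with the formal series
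\[
U=\exp\Big(-\sum_\alpha\operatorname{artanh}\e\p_\alpha\Big).
\]
This is the normalized form of Gaudin's operator $\prod_\alpha(1-\e\p_\alpha)$ \cite{Gaudin}. Since $U^{-1}xU=x+\e\sum_\alpha\alpha(1-\e^2\p_\alpha^2)^{-1}$, we have $U^{-1}HU=H+\sum_k\e^kV_k$ with
\begin{gather}
V_1=R\cdot x,\qquad V_2=\tfrac12R^2,\qquad V_3=\sum_\alpha\p_\alpha(\alpha\cdot x)\p_\alpha,\nonumber\\
V_4=\sum_\alpha(j-i)\p_\alpha^2=\sum_\alpha\p_\alpha^2+\sum_T\p_{y_1}^2,\qquad V_5=\tfrac12\sum_\alpha\{\alpha\cdot x,\p_\alpha^4\}.\label{V}
\end{gather}
The equations to be solved are $(H-E_0)\phi_n=\sum_{k=1}^n(E_k-V_k)\phi_{n-k}$ with $\phi_0=\psi_0$. The contact condition involves
\[
(1+\e\p_\beta)U=(1-\e^2\p_\beta^2)^{1/2}\exp\Big(-\sum_{\alpha\ne\beta}\operatorname{artanh}\e\p_\alpha\Big).
\]
This is even in $\p_\beta$, because reflection in the wall permutes the vectors $\alpha\ne\beta$. After division by an invertible tangential factor it equals $1-\frac12\e^2\p_\beta^2+\e^3J\p_\beta^2-\frac18\e^4\p_\beta^4+O(\e^5)$, with $J$ tangential. All even normal derivatives of $\phi_0$ vanish on the walls. If $\phi_1$ and $\phi_2$ vanish there, then so do their sources, and hence so do $\p_\beta^2\phi_1$ and $\p_\beta^2\phi_2$. Thus the contact condition through order $\e^5$ is
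\begin{equation}\label{bc}
\tau\phi_n=0\quad(n\le4),\qquad \tau\phi_5=\tfrac12\p_\beta^2\phi_3+\tfrac18\p_\beta^4\phi_1 .
\end{equation}
Properties (a) and (b) give, in turn, $\phi_1\in\cP^s\cap\cA^{17/4}$ for every $s$, then $\phi_2\in\cP^{25/4}\cap\cA^{17/4}$, and then $\phi_3\in\cP^{25/4}\cap\cA^{9/4}$. We take these three orthogonal to $\psi_0$.

At fourth order the source lies in $\cP^{9/4}$, apart from the three-body terms $\p_{y_1}^2\psi_0=6\kappa_Ty_1+O(\rho^3)$. For every triple put
\[
\sigma_T=\kappa_T\,\chi\,\big[\tfrac32\rho^2y_1+c_3\re(\zeta^3\ln\zeta)\big].
\]
The bracket has Laplacian $12y_1$. It vanishes at $\theta=\pm\pi/6$ because $c_3\pi/6=3\sqrt3/4$. Consider $\sigma=\sum_T\sigma_T$ and $\sum_T(\p_{y_1}^2\psi_0+H\sigma_T)$, both of which are $W^{9/4}$. On a wall, the triples which do not contain the colliding pair cancel by antisymmetry, so $\sigma\in\cA^{9/4}$. In the second sum one term remains for each spectator $x_l$. It is smooth on either side of $x_l=X$ and is $O(|x_l-X|^3)$, and the sum of these terms is antisymmetric in the spectators. By (c), the second sum is in $\cP^{9/4}$. Hence $\phi_4\in\sigma+\cP^{17/4}$ and $\phi_4\in\cA^{9/4}$.

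At fifth order the data (\ref{bc}) lie in $\tau\cP^{17/4}$, and the only source term not covered by (a) is the smooth function $V_4\phi_1$. Consider the $\pi/2$ edge of $\beta=(p,p+1)$ and $\beta'=(q,q+1)$, with $q>p+1$. The only second derivative of $\phi_1$ that survives there is $\p_\beta\p_{\beta'}\phi_1$. Its coefficient in $V_4$ is $(q+1-p)-2(q-p)+(q-p-1)=0$. So $V_4\phi_1\in\cP^{5/4}$ by (c), and $\phi_5\in\cP^{13/4}$.

Now apply $U=1-\e R\cdot\nabla+\cdots$. For a nonconsecutive triple, $\rho$ vanishes in $\bar\Omega$ only in codimension at least three, so $\sigma_T\in W^{17/4}$. For a consecutive triple, the part of $R\cdot\nabla$ in the $y$ plane is $2\p_{y_1}$, which gives $c_2=-6c_3$. This proves (\ref{chain}) and (\ref{reg}) for $n\le5$.

The last two orders are treated directly. On the sides of the wedge, the logarithmic parts of $\re(\zeta^k\ln\zeta)$ and of its outward derivative are $\cos(k\pi/6)\rho^k\ln\rho$ and $-k\sin(k\pi/6)\rho^{k-1}\ln\rho$. With the constants (\ref{S}), the contribution of a triple to $\p_\nu S_k-\tau S_{k-1}$ is therefore smooth on each of its own two walls. On every other wall its singular set has codimension two. Thus $h_6-\tau S_1$ is $W^{7/4}$ on each wall and, once $\psi_6$ is found, $h_7-\tau S_0$ is $W^{3/4}$ on each wall.

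To apply (d), we check that these data agree on the edges. On a $\pi/2$ edge, both values of $h_{n+1}$ equal $\p_\beta\p_{\beta'}\psi_{n-1}$. Near an interior point of a $\pi/3$ edge, the singular terms are even in $y_2$, so only the odd part $o_n$ of $\psi_n$ matters. The two values agree if $A_n=\p_{y_2}o_n|_{\rho=0}$ vanishes. Differentiate $o_{n+2}=\p_\nu o_{n+1}$ once, and $o_{n+1}=\p_\nu o_n$ twice, along the side with tangent $(\sqrt3/2,1/2)$ and normal $(-1/2,\sqrt3/2)$. At $\rho=0$ this gives
\[
A_{n+2}=\p_{y_1}\p_{y_2}o_{n+1}=\tfrac14\p_{y_2}\Delta_yo_n .
\]
These traces exist for $n\le4$ by (\ref{reg}). By (\ref{chain}), the right side is a linear combination of $A_0,\dots,A_n$ and their $\xi$ derivatives. Since $A_0=0$ and $A_1=\p_{y_1}\p_{y_2}o_0=0$, we get $A_5=0$.

By (d), $h_6-\tau S_1$ now has a lift in $W^{9/4}$. Subtracting this lift and $S_1$ from $\psi_6$ leaves a problem with zero boundary values and source in $W^{1/4}$, which (b) solves. The recursion then gives $A_6=0$, and (d) gives the assertion about $h_7$. Finally, multiplying by a numerical series $1+O(\e)$ makes the $\psi_n$ orthogonal to $\psi_0$ and preserves (\ref{chain}) and (\ref{reg}). This completes the construction.

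{\it Distance from the hard sphere ground state:} Let $\psi^{\rm HS}_d$ and $E^{\rm HS}_d$ be the hard sphere ground state and energy. \emph{The identity holds through order $a^2$, and no choice of diameter restores it at order $a^3$.} More precisely, there are positive $d_0$, $C'$ and $C$ such that for small $a>0$
\begin{gather}
C'a^3\le\inf_{0\le d\le d_0}\ \inf_{t\in\mathbb C}\|\Psi-t\psi_d^{\rm HS}\|_{L^2(\Omega_d)}\le Ca^3,\label{dist}\\
E-E_a^{\rm HS}=-\frac{a^3}{8}\sum_{i<j}\int_\Omega(x_j-x_i)\big[(\p_{x_j}-\p_{x_i})\psi_0\big]^2dx+O(a^4).\label{energy}
\end{gather}
The upper bound holds with $d=a$. Near an interior point of a wall, where a pair with center $X$ has separation $r$, the node of $\Psi$ lies at
\begin{equation}\label{node}
r=a-\frac{a^3}{2}\Big[1+\sum_{\text{spectators }l}\frac1{(X-x_l)^2}\Big]+O(a^4).
\end{equation}

For the proof put $\delta=d/\sqrt2$, so that $\Omega_d=\Omega+\delta R$. The translate $\Phi_\delta(x)=\psi^{\rm HS}_d(x+\delta R)$ is the ground state of $H_D+\delta V_1+\delta^2V_2$. Normalized by $\langle\psi_0,\Phi_\delta\rangle=1$, it is analytic at $\delta=0$. Comparison with (\ref{V}) shows that its coefficients through second order are $\phi_0,\phi_1,\phi_2$. It also shows that the two energies first differ by $\e^3\langle\psi_0,V_3\psi_0\rangle$. An integration by parts gives (\ref{energy}).

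Let $\tilde\phi_3$ be the third coefficient of $\Phi_\delta$, and put $\Theta=\phi_3-\tilde\phi_3-\frac13\sum_\alpha\p_\alpha^3\psi_0$. We have $e^{\e R\cdot\nabla}U=1-\frac13\e^3\sum_\alpha\p_\alpha^3+O(\e^5)$. After the numerical normalizing factor of $\Psi$ is removed, Taylor's theorem and (\ref{reg}) give, in $L^2(\Omega)$,
\begin{align*}
\Psi(\cdot+\delta R)-t\Phi_\delta={}&(1-t)\psi_0+(\delta-\e)(R\cdot\nabla\psi_0-\phi_1)+\e^3\Theta\\
&+O\big(\e^4+(\e+\delta)(|1-t|+|\delta-\e|)\big).
\end{align*}
The choice $t=1$, $\delta=\e$ proves the upper bound. The three functions on the right have wall values $0$, $\p_\beta\psi_0$ and $-\frac13\p_\beta^3\psi_0$. As a function of $r$, $\psi_0\propto re^{-r^2/4}\prod_l[(X-x_l)^2-r^2/4]$, so on the wall
\[
\frac{\p_r^3\psi_0}{\p_r\psi_0}=-\frac32\Big[1+\sum_l(X-x_l)^{-2}\Big].
\]
For $N\ge3$ this ratio is not constant, and the three functions are linearly independent. Their combination therefore has norm at least a constant times $|1-t|+|\delta-\e|+\e^3$. This dominates the remainder and proves (\ref{dist}). For $N=2$ the ratio is constant, as the theorem of Ref.~\cite{GA} requires.

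Away from the edges the $\psi_n$ are smooth up to the wall, so the same expansion holds pointwise. It gives $\Psi=-\frac13a^3\p_r^3\psi_0+O(a^4)$ at $r=a$, while $\p_r\Psi=\p_r\psi_0+O(a)$. This proves (\ref{node}).

{\it Coupling to cluster states:} By (\ref{Psi}), the leading defect of $\Psi$ is the wall function $h_7$. We now find its spectral content and deduce that, \emph{for all small $a>0$ and all times,}
\begin{equation}\label{uniform}
\|e^{-itH_\gamma}\Psi-e^{-itE}\Psi\|\le Ca^6(1+|t|).
\end{equation}

For $h\in\tau\cQ$ let $Ph\in\cQ$ solve $HPh=0$ with wall values $h$. The operator $\Lambda_0=\p_\nu P$ is nonnegative and self-adjoint on $L^2(\p\Omega)$, with form domain $\tau\cQ$. Green's formula gives $P^*=-\frac12\p_\nu H_D^{-1}$. Since $H_D^{-1}$ gains two derivatives, by odd reflection, $P$ is bounded between the $L^2$ spaces. Let $\Pi=1-|\psi_0\rangle\langle\psi_0|$. For $|z-E_0|\le\frac12$ define
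\begin{equation}\label{Lambda}
\Lambda(z)=\Lambda_0+\frac{|h_1\rangle\langle h_1|}{2E_0}-2P^*\,\frac{zH_D}{H_D-z}\,\Pi P .
\end{equation}
Thus $\Lambda(z)h$ is the outward derivative of $\Pi Ph+z(H_D-z)^{-1}\Pi Ph$. This is the unique function with wall values $h$ which is orthogonal to $\psi_0$ and annihilated by $\Pi(H-z)$. Consequently, if $u\in\cQ$ and both $Hu$ and $\p_\nu u$ are square integrable,
\begin{equation}\label{ident}
\Lambda(z)\tau u=\p_\nu u-h_1\langle\psi_0,u\rangle-\p_\nu(H_D-z)^{-1}\Pi(H-z)u .
\end{equation}
The difference $\Lambda(z)-\Lambda_0$ is bounded and analytic in $z$, and $\im\Lambda(z)$ is $-\im z$ times a bounded nonnegative operator.

Let $\mu$ be the spectral measure of $\Lambda=\Lambda(E_0)$ in the vector $h_7$. We claim that, as $L\to\infty$,
\begin{equation}\label{tail}
\int_{\lambda\le L}\lambda^2\,d\mu(\lambda)\sim cL,\qquad c=\frac\pi3c_0^2K=\frac{729}{\pi}K .
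\end{equation}
To prove this we use a wedge solution of the kind known from water waves on a sloping beach \cite{Stoker},
\[
w(\zeta)=\re\int_0^\infty\frac{e^{-k\zeta}\,k^2\,dk}{(1+k)(1+ke^{i\pi/3})(1+ke^{-i\pi/3})} .
\]
It is harmonic and even in $\theta$. At infinity $w=O(\rho^{-3})$ and $\nabla w=O(\rho^{-4})$. Near the vertex, $w+\ln\rho$ is bounded and has gradient $O(|\ln\rho|)$. On the side $\theta=\pi/6$, the operator $1+\p_\nu$ multiplies the integrand by $1+ke^{-i\pi/3}$. Rotating the contour to $k\in e^{-i\pi/6}\mathbb R_+$ then makes the integral purely imaginary. Hence $\p_\nu w+w=0$ on both sides.

The vector field $(y\cdot\nabla w)\nabla w-\frac12y|\nabla w|^2$ has zero divergence. Its outward flux through the sides is $\frac12\int_{\rm sides}w^2$, and its outward flux through a small arc at the vertex tends to $-\pi/6$. Therefore $\int_{\rm sides}w^2=\pi/3$.

Put $u_L=c_0\sum_T'\kappa_T\chi\,[\ln\rho+w(L\zeta)]\in\cQ$. The norms of $u_L$ and $Hu_L$ are bounded as $L\to\infty$. Each triple satisfies its part of $(\p_\nu+L)u_L=LS_0$ exactly on its own two walls. On the other walls its singular set has codimension two, and the error has norm $O(\sqrt{\ln L})$. By (\ref{ident}), $(L+\Lambda)\tau u_L=L\tau S_0+O(\sqrt{\ln L})$, so
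\[
\Lambda(L+\Lambda)^{-1}\tau S_0=-c_0{\sum_T}'\kappa_T\,\chi\,w(L\zeta)+o(L^{-1/2}).
\]
In the squared norm, the triples on their own walls contribute $(c+o(1))/L$. Cross terms and the other walls contribute $o(1/L)$. By (\ref{reg}), $h_7-\tau S_0$ lies in the form domain of $\Lambda$, so its image under $\Lambda(L+\Lambda)^{-1}$ is $o(L^{-1/2})$ by dominated convergence. Thus $\int\lambda^2(L+\lambda)^{-2}d\mu\sim c/L$.

Karamata's theorem \cite{BGT} states that a positive measure $m$ on a half-line with $\int(L+\lambda)^{-2}dm\sim c/L$ has $m(\lambda\le L)\sim cL$. This proves (\ref{tail}). With $\ell(L)=\int_{\lambda\le L}\lambda\,d\mu$, integration by parts then gives
\begin{equation}\label{ell}
\mu(\lambda>L)=O(1/L),\qquad \ell(L)=O(\ln L),\qquad \ell(uL)-\ell(L)\to c\ln u\quad(u>0).
\end{equation}

To prove (\ref{uniform}), let $p$ be the spectral part of $h_7$ with $\Lambda\le\gamma$, and put $\Psi'=\Psi+\e^7Pp$. Then $(H-E)\Psi'=O(\e^7)$, and by (\ref{tail}) and (\ref{ell})
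\[
\p_\nu\Psi'-\gamma\tau\Psi'=\e^6(h_7-p+\e\Lambda_0p)=O(\e^{13/2}).
\]
Equation (\ref{trace}) gives $H_{2\gamma}\ge-C\gamma^2$, and hence $\|\tau u\|^2\le C\gamma\langle u,(1+\e^2|H_\gamma-E|)u\rangle$ on $\cQ$. Green's formula now shows that the energy distribution $m'$ of $\Psi'$ obeys
\begin{equation}\label{conc}
\int\frac{(\lambda-E)^2}{1+\e^2|\lambda-E|}\,dm'(\lambda)\le C\e^{12}.
\end{equation}
Since $|e^{-itv}-1|^2\le(t^2+2\e^2|t|)\,v^2/(1+\e^2|v|)$ for real $v$, (\ref{uniform}) follows. Equation (\ref{conc}) also shows that any normalized eigenstate whose overlap with the TG state stays bounded away from zero has energy $E+O(a^6)$. Thus (\ref{energy}) holds for those exact eigenvalues too.

{\it Line shape after a sudden quench:} The bound (\ref{uniform}) holds even at resonance with a cluster level. At most couplings the gas is stable for much longer. Define
\begin{equation}\label{Gamma}
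\Gamma=\pi c\,\e^{14}=\frac{729\sqrt3}{256}\,C_3\,a^{14}.
\end{equation}
For $N=3$ this is $(729/64\pi)\,\omega\,(a/x_{\rm osc})^{14}$ in ordinary units, where $x_{\rm osc}=\sqrt{\hbar/m\omega}$. Fix any $\vartheta>0$, and let a bar denote the average over $a_0\le a\le(1+\vartheta)a_0$. \emph{There is a real function $E_*(a)=E+O(a^7)$ such that, for every real $s$,}
\begin{equation}\label{lorentz}
\lim_{a_0\to0}\ \overline{\big\langle\psi_0,\,e^{-is(H_\gamma-E_*)/\Gamma}\,\psi_0\big\rangle}=e^{-|s|/2}.
\end{equation}
Equivalently, the averaged distribution of $(H_\gamma-E_*)/\Gamma$ in the TG state tends to the Lorentzian of unit full width. The proof evaluates the resolvent at complex coupling and then returns to the real axis. The mechanism is the one by which boundary values of Herglotz functions produce Cauchy distributions \cite{AW}.

Write $(f,g)=\int_{\p\Omega}fg$ without complex conjugation, and put $D=(\gamma-\Lambda(z))^{-1}$. Let $\psi=(H_\gamma-z)^{-1}\psi_0$ and $G=\langle\psi_0,\psi\rangle$. Equation (\ref{ident}) gives $\tau\psi=GDh_1$, and Green's formula gives $1=(E_0-z)G+\frac12(h_1,\tau\psi)$. Hence, when both inverses exist,
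\begin{equation}\label{G}
G=\frac1{M-z},\qquad M=E_0+\tfrac12(h_1,Dh_1).
\end{equation}
Applying (\ref{ident}) to $\Psi$ gives
\[
h_1=(\gamma-\Lambda(z))\tau\Psi+b,\qquad b=\e^6h_7-\p_\nu(H_D-z)^{-1}\Pi(H-z)\Psi .
\]
Green's formula applied to (\ref{chain}) gives $E_n=\frac12(h_1,h_n)$. Therefore
\begin{equation}\label{M}
M=A(\e,z)+\tfrac12\big(b,(D-\e)b\big),\qquad A=E+\tfrac12(\tau\Psi,b)+\tfrac12\e\,(b,b).
\end{equation}
The function $A$ is analytic near $(0,E_0)$ and real for real arguments. It satisfies $\p_zA=O(\e^2)$ and $A(\e,E)=E+O(\e^7)$. So $z=A(\e,z)$ has a solution $\mathcal E(\e)=E+O(\e^7)$ which is analytic near $\e=0$ and real for real $\e$. The center of the line is
\[
E_*=\mathcal E(\e)+\tfrac12\e^{14}\ell(\gamma).
\]

Put $L=\sqrt2/a_0$ and $\gamma=Lu$. The average is then an integral over $u\in I=[(1+\vartheta)^{-1},1]$ with weight proportional to $u^{-2}$. Choose $[u_-,u_+]\subset(0,\infty)$ with $I$ in its interior, and let $u$ range over the rectangle $u_-\le\re u\le u_+$, $0\le\im u\le1$. Fix $\eta$ with $\im\eta>0$, continue $\e$ and $\Gamma$ analytically in $u$, and define
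\[
\tilde E=\mathcal E(\e)+\tfrac12\e^{14}[\ell(L)+c\ln u],\qquad z=\tilde E+\eta\Gamma,\qquad F(u)=\frac{M-\tilde E}{\Gamma}.
\]
For real $u$, $(\tilde E-E_*)/\Gamma\to0$ by (\ref{ell}), so it suffices to prove (\ref{lorentz}) with $\tilde E$ in place of $E_*$.

We have $\im z>0$ for real $u$, and $dz/du=O(1/L)$. Thus $\im z\ge-C\im u/L$, and (\ref{Lambda}) gives $\im(\gamma-\Lambda(z))\ge\frac12L\im u$ for large $L$. So $F$ is analytic for $\im u>0$, and $\|D\|\le2/(L\im u)$. We next show that
\begin{equation}\label{F}
|F(u)|\le\frac{C}{\im u},\qquad \lim_{L\to\infty}F(u)=-\frac i2\qquad(\im u>0),
\end{equation}
with $C$ independent of $L$.

Since $z=E+O(\e^7)$, we have $b=\e^6g$ with $g=h_7+O(1/L)$. By (\ref{M}), uniformly in $u$,
\[
2\pi c\,F=\gamma^2\big(g,(D-\e)g\big)-\ell(L)-c\ln u+o(1).
\]
Let $p$ be the spectral part of $h_7$ with $\Lambda\le L$, and put $q=g-p$ and $v=q+\e\Lambda(z)p$. Both $\|q\|^2$ and $\|v\|^2$ are $O(1/L)$, by (\ref{tail}) and (\ref{ell}). The identity $D=\e+\e\Lambda(z)D$ gives
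\[
\gamma^2\big(g,(D-\e)g\big)=(p,\Lambda(z)p)+\gamma^2(v,Dv)-\gamma(q,q).
\]
As $\Lambda(z)-\Lambda=O(1/L)$, the three terms are $\ell(L)+O(1/L)$, $O(1/\im u)$ and $O(1)$. This proves the bound in (\ref{F}). At fixed $u$ off the real axis, the same formula shows that replacing $g$ by $h_7$ and $\Lambda(z)$ by $\Lambda$ changes the result by $O(L^{-1/2})$. After this replacement set $\lambda=Lt$. By (\ref{tail}), the measures $L^{-1}\lambda^2d\mu$ converge to $c\,dt$ on $t\ge0$, and their mass below $t$ is at most $C(1+t)$. Hence
\[
\int\frac{\gamma\lambda}{\gamma-\lambda}\,d\mu-\ell(L)\ \longrightarrow\ c\int_0^1\frac{dt}{u-t}+c\int_1^\infty\frac{u\,dt}{t(u-t)}=c\,(\ln u-i\pi),
\]
which completes the proof of (\ref{F}).

For real $u$, $\Gamma G$ is the Stieltjes transform at $\eta$ of the probability distribution of $(H_\gamma-\tilde E)/\Gamma$. It is nonzero, and $\im(\Gamma G)\ge\im\eta\,|\Gamma G|^2$ by the Cauchy-Schwarz inequality. For each $L$, $G$ is analytic in $u$ near the real segment. By (\ref{G}), $F=\eta+1/(\Gamma G)$ therefore extends continuously to that segment, and $\im F\le0$ on it. The maximum principle and (\ref{F}) now give
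\[
\im F(u)\le C\,\im u\,\big(1+|u-u_-|^{-2}+|u-u_+|^{-2}\big),
\]
because the right side is harmonic, nonnegative, and at least $C/\im u$ on the other three sides of the rectangle.

Consequently $\im F\le\frac12\im\eta$ in a rectangle over $I$ whose height does not depend on $L$. There $\Gamma G=1/(F-\eta)$ is analytic and bounded by $2/\im\eta$. Deform $I$ into the other three sides of this smaller rectangle. Dominated convergence and (\ref{F}) give
\[
\overline{\Gamma G}\ \longrightarrow\ \frac1{-i/2-\eta}=\int\frac{1}{t-\eta}\,\frac{dt}{2\pi(t^2+\frac14)} .
\]
This holds for every $\eta$ in the upper half plane. The averaged probability distributions therefore converge weakly to the Lorentzian, which proves (\ref{lorentz}).

Metastability follows at once. Weak convergence makes the averaged distributions tight, and $|e^{-itv}-1|^2\le\min(4,t^2v^2)$. So for any $t_0=o(a_0^{-14})$,
\begin{equation}
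\lim_{a_0\to0}\ \overline{\sup_{|t|\le t_0}\big\|e^{-itH_\gamma}\psi_0-e^{-itE_*}\psi_0\big\|^2}=0 .
\end{equation}
Outside a vanishing fraction of couplings, the survival probability thus tends to $1$ uniformly over the whole time interval. The exponent $14$ in this statement cannot be increased, since at $t=s/\Gamma$ the averaged squared norm tends to $2(1-e^{-|s|/2})$. The same conclusions hold for any initial state that tends to $\psi_0$ in norm, such as the ground state at a repulsion that tends to infinity.

These are statements about the strictly 1D model at fixed $N$. At a single coupling the spectrum is discrete, so (\ref{lorentz}) does not assert irreversible loss there; the averaged decay includes the level shifts caused by nearby cluster states.

\begin{thebibliography}{99}
\bibitem{LL} E.H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{Gir60} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
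\bibitem{sTG} G.E. Astrakharchik, D. Blume, S. Giorgini, and B.E. Granger, Phys. Rev. Lett. {\bf 92}, 030402 (2004); G.E. Astrakharchik, J. Boronat, J. Casulleras, and S. Giorgini, Phys. Rev. Lett. {\bf 95}, 190407 (2005); M.T. Batchelor, M. Bortz, X.W. Guan, and N. Oelkers, J. Stat. Mech. L10001 (2005).
\bibitem{Haller} E. Haller {\it et al.}, Science {\bf 325}, 1224 (2009).
\bibitem{GA} M.D. Girardeau and G.E. Astrakharchik, Phys. Rev. A {\bf 81}, 061601(R) (2010); arXiv:0912.1633.
\bibitem{Tempfli} E. Tempfli, S. Z\"ollner, and P. Schmelcher, New J. Phys. {\bf 10}, 103021 (2008); arXiv:0806.0990.
\bibitem{Chen10} S. Chen {\it et al.}, Phys. Rev. A {\bf 81}, 031609(R) (2010); arXiv:0911.1936.
\bibitem{Valiente} M. Valiente, EPL {\bf 98}, 10010 (2012).
\bibitem{Paraan} F.N.C. Paraan and V.E. Korepin, Phys. Rev. A {\bf 82}, 065603 (2010).
\bibitem{Gharashi} S.E. Gharashi, X.Y. Yin, Y. Yan, and D. Blume, Phys. Rev. A {\bf 91}, 013620 (2015); arXiv:1501.04369.
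\bibitem{ChenCui} Y. Chen and X. Cui, Phys. Rev. Lett. {\bf 131}, 203002 (2023).
\bibitem{Mazets} I.E. Mazets and J. Schmiedmayer, Phys. Rev. A {\bf 79}, 061603(R) (2009); arXiv:0904.1718.
\bibitem{Petrov} D.S. Petrov, V. Lebedev, and J.T.M. Walraven, Phys. Rev. A {\bf 85}, 062711 (2012); arXiv:1203.2850.
\bibitem{Zeng} Y. Zeng {\it et al.}, {\it Realization of fractional Fermi seas}, arXiv:2602.17657, Supplementary Note 1.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1966), Chap. VII.
\bibitem{CD} M. Costabel and M. Dauge, Commun. Partial Differ. Equ. {\bf 21}, 1919 (1996).
\bibitem{Sob} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications}, Vol. I (Springer, 1972); P. Grisvard, {\it Elliptic Problems in Nonsmooth Domains} (Pitman, 1985), Chap. 1.
\bibitem{Gaudin} M. Gaudin, {\it The Bethe Wavefunction} (Cambridge University Press, 2014), Chap. 4.
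\bibitem{Stoker} J.J. Stoker, Quart. Appl. Math. {\bf 5}, 1 (1947).
\bibitem{BGT} N.H. Bingham, C.M. Goldie, and J.L. Teugels, {\it Regular Variation} (Cambridge University Press, 1987), Sec. 1.7.
\bibitem{AW} M. Aizenman and S. Warzel, Probab. Theory Relat. Fields {\bf 163}, 61 (2015).
\end{thebibliography}
\end{document}
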